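\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\BB{{\mathcal B}}
\def\GG{{\mathcal G}}
\def\LL{{\mathcal L}}
\def\NN{{\mathcal N}}
\def\Ss{{\mathcal S}}
\def\TT{{\mathcal T}}
\newcommand{\wti}{\widetilde}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Level sets, factors and Bergman fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feichtner and Sturmfels proved that every nested set complex in the
lattice of flats of a matroid triangulates the Bergman complex. We give
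a short proof from the definitions. The level sets of a point in the
Bergman fan are flats, and their factors in the building set determine
both the nested set cone containing the point and the bases of maximal
weight. The fan property and unimodularity are proved along the way.
Neither Minkowski sums of simplices nor stellar subdivisions are needed.
We also recover the direct sum decomposition of the matroid of a nested
set, and the criterion for the two complexes to be equal.
\end{abstract}

\maketitle

\section{Introduction}

The tropical variety of a linear subspace of $\C^n$ is an instance of the
logarithmic limit sets of Bergman \cite{Be}. It can be described in terms
of the circuits of the subspace \cite[\S 9.3]{St}, and that description
makes sense for any matroid $M$ on $[n]=\{1,\ldots,n\}$. A vector
$w\in\R^n$ belongs to the {\em Bergman fan} $\wti\BB(M)$ if no circuit of
$M$ has a unique element of smallest weight $w_i$. Two such vectors lie in
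the same relatively open cone when they select the same bases of maximal
weight. Every cone is invariant under adding multiples of
$\one=(1,\ldots,1)$, and the {\em Bergman complex} $\BB(M)$ is cut out of
the fan by the unit sphere of the hyperplane $\one^\perp$. A loop makes
$\wti\BB(M)$ empty, so $M$ is taken to be loopless throughout. It need not
be simple or connected.

Ardila and Klivans \cite{AK} triangulated $\BB(M)$ by chains of flats.
Feichtner and Sturmfels \cite[Thm.~4.1]{FS} showed that the nested sets of
any building set give a triangulation as well. Their proof localizes at a
basis of $M$, identifies the two local complexes with normal fans of
Minkowski sums of simplices, determines the faces of these polytopes, and
glues. The shortest proof we know of is due to Dlugosch \cite[\S 4]{Dl},
who uses a rank inequality to see that the bases of maximal weight do not
vary in the relative interior of a nested set cone. That argument starts
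from two facts established elsewhere: the nested set cones form a fan
\cite{FY}, and this fan has the same support as the fan of chains in
\cite{AK}. The second fact is the stellar subdivision theorem of Feichtner
and M\"uller \cite[Thm.~4.2]{FM}, which is proved by removing one element
of the building set at a time and following the combinatorial blow-ups
of~\cite{FK}.

In this note we obtain the fan, its support and the refinement together,
by writing down the nested set that belongs to a point $w$:
$$
\Ss(w)\;=\;\bigl\{\,\hbox{factors of the level sets of $w$}\,\bigr\}.
$$
For the Boolean lattice this rule is due to Zelevinsky
\cite[proof of Thm.~5.1]{Ze}. There every set is a flat and there is only
one basis. A general matroid raises two further questions. Why do the
nested set cones stay inside $\wti\BB(M)$? And why does $\Ss(w)$ determine
the bases of maximal weight? Our point is that one observation answers
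both: {\sl a subset of a flat spans that flat if and only if it meets each
factor in a spanning set.} We apply it first to the union of a nested set
and then to the part of a basis lying in a level set.

Section 2 recalls the description of $\wti\BB(M)$ by level sets from
\cite{AK}. Section 3 contains the observation on factors and its
consequences for nested sets. In Section 4 we prove the triangulation
theorem, and in Section 5 we deduce the criterion of \cite[Thm.~5.3]{FS}
for the two complexes to coincide. The known facts we need are short, and
we prove each of them. We assume only the basic notions of matroid theory
\cite{Ox} and of polyhedral geometry.

Here is the rule $w\mapsto\Ss(w)$ in a small case.

\begin{expl}\label{ex_intro}
$(n=5$, rank $3)$ Let $M$ have the circuits $125$, $345$ and $1234$; this
is the graphic matroid of \cite[Ex.~1.2]{FS}. Its smallest building set
consists of the singletons, $125$, $345$ and $[5]$. The vector
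$w=(3,0,1,0,0)$ has the level sets $1\subset 13$. The flat $13$ has the
factors $1$ and $3$, so $\Ss(w)$ consists of these two singletons. The
bases of maximal weight are those containing both, namely $123$, $134$ and
$135$. The vector $(1,0,3,0,0)$ has a different chain of level sets, but it
gives the same nested set and the same bases.
\end{expl}

\section{Level sets and the Bergman fan}

For $A\subseteq[n]$ let $e_A\in\R^n$ be the incidence vector and $\spn(A)$
the smallest flat containing $A$. Recall that $A$ fails to be a flat
exactly when some circuit has precisely one element outside $A$. We call a
basis $\sigma$ {\em tight} on $A$ if $|\sigma\cap A|=\rank(A)$, or
equivalently, if $A\subseteq\spn(\sigma\cap A)$. For $w\in\R^n$ let $M_w$
be the set of bases $\sigma$ that maximize $w\cdot e_\sigma$. The fibers of
the map $w\mapsto M_w$ are, by definition, the relatively open cones in the
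normal fan of the {\em matroid polytope}
$P_M={\rm conv}\{e_\sigma:\sigma\hbox{ a basis}\}$.

Adding a multiple of $\one$ to $w$ affects neither $M_w$ nor membership in
$\wti\BB(M)$, so we may work with $w\in\R^n_{\geq0}$. The {\em level sets}
of such a vector are the non-empty sets $\{i:w_i\geq t\}$ with $t>0$. If
$t_1>\cdots>t_k$ are the positive values among the $w_i$, and $t_{k+1}=0$,
then the level sets $X_j=\{i:w_i\geq t_j\}$ form a chain
$X_1\subset\cdots\subset X_k$, and
\begin{equation}\label{layers}
w\;=\;\sum_{j=1}^k c_j\,e_{X_j}\qquad\hbox{with}\quad c_j=t_j-t_{j+1}>0 .
\end{equation}
The first statement below is the principle of the greedy algorithm
\cite{Ed}, and the second is due to Ardila and Klivans \cite{AK}.

\begin{prop}\label{levels}
Let $w\in\R^n_{\geq0}$.
\begin{enumerate}
\item A basis lies in $M_w$ if and only if it is tight on all level sets
of $w$.
\item The vector $w$ lies in $\wti\BB(M)$ if and only if all its level
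sets are flats.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (\ref{layers}), every basis $\sigma$ satisfies
$w\cdot e_\sigma=\sum_j c_j|\sigma\cap X_j|\leq\sum_j c_j\rank(X_j)$, with
equality exactly when $\sigma$ is tight on all $X_j$. Equality does occur:
extend a basis of $X_1$ successively to bases of $X_2,\ldots,X_k$ and $[n]$.

(2) An element $i$ of a circuit $C$ is its unique element of smallest
weight if and only if some level set contains $C\setminus\{i\}$ but
not~$i$.
\end{proof}

If all level sets are flats, then any given $i\in[n]$ can be picked first
at the stage of this extension where it becomes available, so $i$ lies in a
member of $M_w$. If a level set $X$ is not a flat, then no basis tight on
$X$ contains an element of $\spn(X)\setminus X$. Thus $w\in\wti\BB(M)$ if
and only if the members of $M_w$ cover $[n]$. This confirms that
$\wti\BB(M)$ is a subfan of the normal fan of $P_M$, as in
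\cite[Prop.~2.5]{FS}.

\section{Factors and nested sets}

The following notions come from De~Concini and Procesi \cite{DP} and
Feichtner and Kozlov \cite{FK}. We state them for the lattice of flats
$\LL_M$, in which the join is the span of the union and the least element
is $\emptyset$.

\begin{df}
Let $\GG$ be a set of non-empty flats. The {\em factors} of a flat $X$ are
the maximal members of $\GG$ contained in $X$. We call $\GG$ a
{\em building set} if, for every non-empty flat $X$ with factors
$G_1,\ldots,G_m$, the map
$$
\varphi_X:\;[\emptyset,G_1]\times\cdots\times[\emptyset,G_m]
\longrightarrow[\emptyset,X],\qquad
(Y_1,\ldots,Y_m)\mapsto Y_1\vee\cdots\vee Y_m,
$$
is an isomorphism of posets. A set $\Ss\subseteq\GG$ is {\em nested} if the
join of two or more pairwise incomparable members of $\Ss$ never lies
in~$\GG$.
\end{df}

This agrees with \cite[Def.~3.1]{FS}, because an isomorphism that restricts
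to the inclusion on each $[\emptyset,G_j]$ preserves joins and hence equals
$\varphi_X$. Subsets of nested sets are nested. When $[n]\in\GG$, the nested
sets not containing $[n]$ as a member form the {\em nested set complex}
$\NN(\LL_M,\GG)$. Following \cite{FS}, one adjoins $[n]$ to $\GG$ before
forming this complex if it is missing; the result is again a building set.

We fix a building set $\GG$. The observation announced in the introduction
is part (2) of the next lemma.

\begin{lm}\label{factors}
Let $X$ be a flat with factors $G_1,\ldots,G_m$.
\begin{enumerate}
\item The set $X$ is the disjoint union of $G_1,\ldots,G_m$.
\item A subset $A\subseteq X$ spans $X$ if and only if $A\cap G_j$ spans
$G_j$ for every $j$.
\end{enumerate}
\end{lm}

\begin{proof}
We may assume $X\neq\emptyset$. An atom of the product has one entry that
is an atom and all other entries empty. Since $\varphi_X$ is a bijection on
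atoms, the atom $\spn(\{i\})$ lies in exactly one $G_j$ for each $i\in X$.
This is (1). It follows that
$$
\spn(A)=\varphi_X\bigl(\spn(A\cap G_1),\ldots,\spn(A\cap G_m)\bigr)
\quad\hbox{and}\quad X=\varphi_X(G_1,\ldots,G_m).
$$
As $\varphi_X$ is injective, we get (2).
\end{proof}

We next pass from chains to nested sets and from nested sets to flats. In
lattice-theoretic form, these facts go back to \cite[\S 2.4]{DP} and
\cite[Prop.~2.8]{FK}.

\begin{lm}\label{nested}
\mbox{}
\begin{enumerate}
\item The factors of the flats in a chain form a nested set.
\item The union of the members of a nested set $\Ss$ is a flat, and its
factors are the maximal members of $\Ss$.
\item Any two members of a nested set are comparable or disjoint.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Take two or more pairwise incomparable factors. Let $X$ be the largest
flat in the chain that has one of them, say $G$, as a factor. Their join
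lies in $X$ and strictly contains $G$. By the maximality of $G$, it is not
in~$\GG$.

(2) Let $A$ be the union and let $G$ be a factor of $X=\spn(A)$. Each member
of $\Ss$ lies in some factor of $X$, so by Lemma \ref{factors}(1) it is
contained in $G$ or disjoint from $G$. Hence $A\cap G$ is the union of those
maximal members of $\Ss$ that lie in $G$. By Lemma \ref{factors}(2) their
join is $G$, which belongs to $\GG$. Since $\Ss$ is nested, there is exactly
one of them, and it is $G$. So every factor of $X$ is a maximal member of
$\Ss$. The converse follows because each member lies in a factor. Finally
$X$ is the union of its factors, so $X=A$.

(3) Two incomparable members are distinct factors of their union by (2), and
so they are disjoint.
\end{proof}

\section{The nested set triangulation of the Bergman complex}

To a nested set $\Ss$ we attach a cone, as in \cite{FY}, and a set of bases:
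$$
V_\Ss=\R_{\geq0}\{e_G:G\in\Ss\},\qquad
M_\Ss=\{\,\hbox{bases of $M$ that are tight on every $G\in\Ss$}\,\}.
$$
The goal of this section is the following result. Part (3) is
\cite[Thm.~4.1]{FS}.

\begin{thm}\label{main}
Let $M$ be a loopless matroid and $\GG$ any building set in $\LL_M$.
\begin{enumerate}
\item The cones $V_\Ss$, for $\Ss$ nested, form a unimodular simplicial fan
$\wti\Sigma(\LL_M,\GG)$ with support $\wti\BB(M)\cap\R^n_{\geq0}$.
\item We have $M_w=M_\Ss$ for all $w$ in the relative interior of $V_\Ss$.
\item With the convention $[n]\in\GG$, the fan $\wti\Sigma(\LL_M,\GG)$
refines $\wti\BB(M)$ modulo the line $\R\one$, and it realizes
$\NN(\LL_M,\GG)$ as a unimodular triangulation of $\BB(M)$.
\end{enumerate}
\end{thm}

For $w\in\wti\BB(M)\cap\R^n_{\geq0}$, let $\Ss(w)$ be the set of all factors
of all level sets of $w$. It is a nested set, by Proposition \ref{levels}(2)
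and Lemma \ref{nested}(1). We begin by showing that it tells us which cones
contain~$w$.

\begin{prop}\label{member}
For every nested set $\Ss$ and every $w\in\R^n_{\geq0}$,
$$
w\in V_\Ss\quad\iff\quad w\in\wti\BB(M)\ \hbox{ and }\ \Ss(w)\subseteq\Ss .
$$
\end{prop}

\begin{proof}
Assume the right hand side. By Lemma \ref{factors}(1), each vector $e_{X_j}$
in (\ref{layers}) is the sum of the $e_G$ over the factors $G$ of $X_j$.
Hence $w\in V_\Ss$.

Conversely, let $w=\sum_{G\in\Ss}\lambda_Ge_G$ with all $\lambda_G\geq0$, let
$X$ be a level set of $w$, and let $i\in X$. Since $w_i>0$, some member of
$\Ss$ contains $i$. The members containing $i$ form a chain by Lemma
\ref{nested}(3); let $G$ be the smallest. All of them contain $G$, so
$w_j\geq w_i$ for every $j\in G$, and therefore $i\in G\subseteq X$. Thus $X$
is the union of the nested set $\{G\in\Ss:G\subseteq X\}$. By Lemma
\ref{nested}(2), $X$ is a flat and its factors lie in $\Ss$. With Proposition
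\ref{levels}(2), this gives the right hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Proposition \ref{member} shows that the union of the cones is
$\wti\BB(M)\cap\R^n_{\geq0}$, and that $V_\Ss\cap V_\TT=V_{\Ss\cap\TT}$ for
all nested sets $\Ss$ and $\TT$. It remains to check unimodularity
(cf.~\cite[Prop.~2]{FY}). For $G\in\Ss$ put
\begin{equation}\label{below}
F_G\;=\;\bigcup\,\{H\in\Ss\,:\,H\subsetneq G\}.
\end{equation}
By Lemma \ref{nested}(2) this is a flat that does not have $G$ as a factor,
so $F_G\neq G$. Pick $i_G\in G\setminus F_G$. By Lemma \ref{nested}(3), a
member $H$ of $\Ss$ contains $i_G$ if and only if $H\supseteq G$. If we order
$\Ss$ by cardinality, the coordinates $i_G$ of the vectors $e_H$ thus form a
triangular matrix with ones on the diagonal. Hence these vectors are part of
a basis of~$\Z^n$.

(2) A point $w$ in the relative interior of $V_\Ss$ lies in no face $V_\TT$
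with $\TT\subsetneq\Ss$, so $\Ss(w)=\Ss$ by Proposition \ref{member}. A basis
$\sigma$ is in $M_w$ if and only if it is tight on every level set $X$, by
Proposition \ref{levels}(1). By Lemma \ref{factors}(2) with $A=\sigma\cap X$,
this holds if and only if $\sigma$ is tight on every factor of every level
set, that is, $\sigma\in M_\Ss$.

(3) Let $D=\{w\in\R^n:\min_iw_i=0\}$. For
$w\in\wti\BB(M)\cap\R^n_{\geq0}$ we have $[n]\in\Ss(w)$ if and only if $[n]$
is a level set, that is, $w\notin D$. So the cones $V_\Ss$ with
$\Ss\in\NN(\LL_M,\GG)$ form a subfan with support $\wti\BB(M)\cap D$. The
projection to $\R^n/\R\one$ is bijective on $D$, so their images form a fan
with support $\wti\BB(M)/\R\one$. Adjoining $[n]$ to $\Ss$ gives a nested set
whose cone has the same image. Hence this fan is the image of
$\wti\Sigma(\LL_M,\GG)$, and it is unimodular by (1). By (2), each of its
cones lies in a cone of $\wti\BB(M)/\R\one$. Identifying $\R^n/\R\one$ with
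$\one^\perp$ and intersecting with the unit sphere, we obtain the
triangulation.
\end{proof}

When $\GG$ consists of all non-empty flats, the nested sets are the chains.

\begin{crl}[Ardila--Klivans \cite{AK}]
The order complex of $\LL_M\setminus\{\emptyset,[n]\}$ triangulates $\BB(M)$.
\end{crl}

Part (2) of Theorem \ref{main} is the description of $M_w$ given in
\cite[Thm.~4.1]{Dl}. It leads quickly to the decomposition in
\cite[Thm.~4.4]{FS}. For flats $F\subsetneq G$, let $M[F,G]$ be the matroid
on $G\setminus F$ obtained by restricting $M$ to $G$ and contracting~$F$.

\begin{thm}\label{sum}
Let $\Ss$ be a nested set with $[n]\in\Ss$, and define $F_G$ by
{\rm(\ref{below})}. Then $M_\Ss$ is the set of bases of the matroid
$\,\bigoplus_{G\in\Ss}M[F_G,G]$.
\end{thm}

\begin{proof}
The sets $G\setminus F_G$ partition $[n]$, since $i\in G\setminus F_G$ means
that $G$ is the smallest member of $\Ss$ containing $i$. A basis
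$\sigma\in M_\Ss$ is tight on every union of members of $\Ss$, in particular
on $F_G$ and on $G$. So $\sigma\cap(G\setminus F_G)$ is a basis of
$M[F_G,G]$, and $\sigma$ is a basis of the direct sum. As $M_\Ss$ is
non-empty by Theorem \ref{main}(2), the direct sum has the same rank as~$M$.

Now let $\sigma$ be any basis of the direct sum. We claim that $\sigma\cap G$
spans $G$ for all $G\in\Ss$. By induction on $|G|$, the set $\sigma\cap F_G$
spans $F_G$, and $F_G$ together with a basis of $M[F_G,G]$ spans $G$. This
proves the claim. The case $G=[n]$ and the equality of ranks show that
$\sigma$ is a basis of $M$, and so $\sigma\in M_\Ss$.
\end{proof}

\section{Comparing the two complexes}

We finally ask when no face of $\BB(M)$ is subdivided. For a connected
matroid and the building set of its connected flats, the following statement
is \cite[Thm.~5.3]{FS}. As in that paper, the proof compares dimensions.

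\begin{thm}\label{equal}
Let $\GG$ be a building set with $[n]\in\GG$. The triangulation
$\NN(\LL_M,\GG)$ coincides with $\BB(M)$ if and only if $M[F,G]$ is connected
for all $G\in\GG$ and all flats $F\subsetneq G$.
\end{thm}

\begin{proof}
Let $\Ss$ range over the nested sets with $[n]\in\Ss$. By Theorem \ref{main},
the relatively open cones $U_\Ss={\rm relint}(V_\Ss)+\R\one$ partition
$\wti\BB(M)$. The cone $U_\Ss$ has dimension $|\Ss|$ and lies in the
relatively open Bergman cone $\Gamma_\Ss=\{w:M_w=M_\Ss\}$. The two fans are
equal if and only if $\dim\Gamma_\Ss=|\Ss|$ for all $\Ss$. Necessity is
clear. For sufficiency, note that each relatively open Bergman cone is then
partitioned into open subsets $U_\Ss$, and being connected it equals one of
them.

Since $\Gamma_\Ss$ is a normal cone, its linear span consists of the vectors
$u$ that give all bases of the matroid $M_\Ss$ the same weight. These are the
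vectors that are constant on each connected component of $M_\Ss$. Indeed, all
bases meet a given component in the same number of elements. Conversely, if
$i\neq j$ lie in a circuit $C$ of $M_\Ss$, extend $C\setminus\{j\}$ to a
basis; replacing $i$ by $j$ gives another basis, which forces $u_i=u_j$. So
$\dim\Gamma_\Ss$ is the number of components of $M_\Ss$. By Theorem
\ref{sum}, it equals $|\Ss|$ if and only if all the matroids $M[F_G,G]$ are
connected.

To finish, observe that every pair $F\subsetneq G$ in the statement occurs as
$F_G\subsetneq G$. Take for $\Ss$ the set of factors of the chain
$F\subsetneq G\subseteq[n]$, which is nested by Lemma \ref{nested}(1).
\end{proof}

\begin{expl}
In Example \ref{ex_intro}, contracting the element $5$ leaves the two
components $12$ and $34$, so the complexes differ. The relation
$e_5+\one=e_{125}+e_{345}$ shows how: the vertex $5$ of the nested set complex
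is the midpoint of the edge of $\BB(M)$ joining $125$ and $345$.
\end{expl}

\end{document}
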